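\documentclass[reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathscr{A}}
\def\D{\mathrm{D}}
\def\G{\mathscr{G}}
\def\I{\mathscr{I}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\id{\mathrm{id}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\Cset{\mathbb{C}}
\def\Qset{\mathbb{Q}}
\def\Rset{\mathbb{R}}
\def\Tset{\mathbb{T}}
\def\Zset{\mathbb{Z}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\srk}{\operatorname{rank}_\infty}

\begin{document}

\title[Nonintegrability for every small parameter value]
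{Nonintegrability of nearly integrable dynamical systems for every small value of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yagasaki showed that a nonzero contour integral of Melnikov type prevents a nearly integrable system from being meromorphically Bogoyavlenskij-integrable near a resonant periodic orbit, provided that the first integrals and commutative vector fields are required to be meromorphic in the small parameter as well. We obtain nonintegrability without this proviso. In any dimension, if the group of near-identity monodromy maps along an unperturbed orbit is not solvable, then the system is nonintegrable for each sufficiently small nonzero parameter value. We also bound the number of its first integrals. From this we derive criteria that use the same contour integral and need no resonance. For time-periodic perturbations of planar Hamiltonian systems with nonconstant period, it is enough that the integral is not constant. Examples show that a nonzero integral is not enough. The results are applied to the forced Duffing oscillator and to second-order coupled oscillators.
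\end{abstract}
\maketitle

\section{Introduction}

Our subject is the nearly integrable system
\begin{equation}
\dot I=\epsilon h(I,\theta;\epsilon),\quad
\dot\theta=\omega(I)+\epsilon g(I,\theta;\epsilon),\quad
(I,\theta)\in\Rset^\ell\times\Tset^m,
\label{eqn:aa}
\end{equation}
which need not be Hamiltonian. Here $\Tset^m=(\Rset/2\pi\Zset)^m$. Time and all variables are allowed to be complex, and $\omega,h,g$ are meromorphic on the domain under consideration for $|\epsilon|$ small. Integrability is understood as in \cite{B98}.

\begin{dfn}[Bogoyavlenskij]
\label{dfn:B}
An $n$-dimensional system $\dot x=f(x)$ is \emph{meromorphically integrable} on a domain $U$ if, for some $q$, there are meromorphic vector fields $f_1=f,f_2,\dots,f_q$ and meromorphic functions $F_1,\dots,F_{n-q}$ on $U$ with the following properties:
\begin{enumerate}
\item[\rm(i)] $f_1\wedge\dots\wedge f_q\not\equiv0$, and $[f_j,f_k]:=\D f_k\,f_j-\D f_j\,f_k=0$ for all $j,k$;
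\item[\rm(ii)] $\d F_1\wedge\dots\wedge\d F_{n-q}\not\equiv0$, and $\D F_k\cdot f_j=0$ for all $j,k$.
\end{enumerate}
\end{dfn}

Liouville-integrable Hamiltonian systems are a special case. Fix $(I^\ast,\theta_0)\in\Rset^\ell\times\Tset^m$ and a closed loop $\gamma$ in the complex time plane. We write $\omega^\ast=\omega(I^\ast)$ and, for $\theta$ near $\theta_0$,
\begin{equation}
\A(\theta)=\int_\gamma h(I^\ast,\omega^\ast\tau+\theta;0)\,\d\tau,\qquad
\I(\theta)=\D\omega(I^\ast)\A(\theta).
\label{eqn:I}
\end{equation}
Our starting point is Theorem~2.1 of \cite{Y22}. It was proved in \cite{Y24} by means of the Morales--Ramis theory \cite{MR01,MRS07}, in the version of Ayoul and Zung \cite{AZ10}.

\begin{thm}[Yagasaki]
\label{thm:Y}
Assume that
\begin{enumerate}
\item[\bf(A1)] $\omega^\ast\ne0$ is a multiple of an integer vector;
\item[\bf(A2)] $\I(\theta_0)\ne0$.
\end{enumerate}
Then \eqref{eqn:aa} has no vector fields and first integrals as in Definition~$\ref{dfn:B}$ that are meromorphic in $(I,\theta,\epsilon)$ near $\epsilon=0$ and near the orbit $(I^\ast,\omega^\ast\tau+\theta_0)$, where $\tau$ ranges over a domain containing $\Rset$ and $\gamma$.
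\end{thm}

Like Poincar\'e's classical theorem, this excludes families of integrals, but it does not exclude integrability at any given value of $\epsilon$. The same is true of Kozlov's theorem on branching of solutions \cite{K96}, where contour integrals of this kind already appear, and of the later results \cite{MY23,MY24,Y25}. Gidea and Motonaga \cite{GM26} have recently bounded the numbers of first integrals and commutative vector fields without assuming resonance, again for objects that depend analytically on $\epsilon$. For fixed $\epsilon$, Ziglin \cite{Z82} treated Hamiltonian systems with one and a half degrees of freedom that have a separatrix. Rothos and Bountis \cite{RB99} used contour integrals along periodic orbits to prove infinite branching of solutions.

In this paper we prove nonintegrability for \emph{every} sufficiently small $\epsilon\ne0$, with no assumption on how the integrals depend on $\epsilon$.
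\begin{itemize}
\item Theorem~\ref{thm:main} gives a general obstruction. If a holomorphic family of vector fields is meromorphically integrable for a sequence of nonzero values $\epsilon\to0$, then its group of near-identity monodromy maps is solvable. The theorem also bounds the number of first integrals at each small $\epsilon\neq0$.
\item Theorem~\ref{thm:crit} is the fixed-parameter version of Theorem~\ref{thm:Y}. Assumption (A1) is dropped, and (A2) is replaced by the condition that $\D\I$ has a nonzero eigenvalue. For $m\ge3$ a side condition is needed; it holds, for instance, if $\I$ is entire or algebraic in the $\e^{i\theta_j}$.
\item Theorem~\ref{thm:plane} is the fixed-parameter version of Theorem~3.1 of \cite{Y22}, on time-periodic perturbations of planar Hamiltonian systems. It allows a degenerate twist and rules out all nonconstant meromorphic first integrals.
\end{itemize}
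A change in (A2) cannot be avoided. We exhibit systems that satisfy (A1) and (A2) and are integrable for all $\epsilon\ne0$. In some of them $\D\I$ is nilpotent with arbitrarily prescribed nontrivial Jordan blocks, and another shows that the side condition cannot be omitted. We do not claim that solvability is sufficient for integrability. As in Theorem~\ref{thm:Y}, our domains contain complex loops, so nothing is asserted about integrals defined only near the real phase space.

The proof does not use differential Galois theory. It rests on the fact that iterated commutators of near-identity maps converge to the identity. This is the Zassenhaus argument, in the form given to it by Ghys \cite{G93}; for groups of germs in several variables with a common fixed point it was developed by Rebelo and Reis \cite{RR17} and Rib\'on \cite{R17}. Our maps need not have fixed points, and the difficulty is to prove that the commutators do not become trivial at special values of $\epsilon$. For this we combine the bound on the derived length of solvable Lie algebras of vector fields \cite{MR14,MP14}, the Nullstellensatz, and the interpolating vector fields of Gelfreich and Vieiro \cite{GV18,GV24}.

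The main theorems are stated in Section~2 and proved in Sections~3 and~4. Section~5 deals with time-periodic perturbations of planar systems and Section~6 with the Duffing oscillator. Section~7 contains an application to coupled oscillators and the integrable examples. An algebraic lemma is proved in Appendix~A.

\section{General Technique}

We begin with a general family
\begin{equation}
\dot x=f(x;\epsilon),\quad x\in U,
\label{eqn:gen}
\end{equation}
on a connected complex manifold $U$ of dimension $n$. The vector field is meromorphic on $U\times\{|\epsilon|<\epsilon_1\}$ and holomorphic near $U\times\{0\}$. Let $f^0=f(\cdot\,;0)$, and fix $x_0\in U$ with $f^0(x_0)\ne0$.

Let $\gamma$ be a path in $\Cset$, starting at $0$, along which the unperturbed solution with $x(0)=x_0$ can be continued within $U$. Continuing nearby solutions to the end of $\gamma$ gives a germ $\varphi^\gamma_\epsilon(x)$, holomorphic at $(x,\epsilon)=(x_0,0)$. The germs with $\varphi^\gamma_0=\id$ form a group $\G$ under composition in $x$. We call it the \emph{near-identity monodromy group}.

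Each nontrivial element of $\G$ has the form $\id+\epsilon^kX+O(\epsilon^{k+1})$ with $k\geq1$ and $X\ne0$. Let $\fg$ be the complex span of these leading coefficients $X$. The bracket of two leading coefficients is either zero or the leading coefficient of the commutator. Hence $\fg$ is a Lie algebra, and $\G$ is nonsolvable whenever $\fg$ is. The elements of $\fg$ commute with $f^0$, so they induce a Lie algebra $\bar\fg$ on the $(n-1)$-dimensional local orbit space of $f^0$.

For a Lie algebra $\fh$ of germs of vector fields, $\rank\fh$ denotes the dimension of its span over the meromorphic germs. We set
\[
\fh^{(0)}=\fh,\qquad \fh^{(k+1)}=[\fh^{(k)},\fh^{(k)}],\qquad
\srk\fh=\min_k\rank\fh^{(k)}.
\]
Thus $\fh$ is solvable if and only if $\srk\fh=0$.

\begin{thm}
\label{thm:main}
There is $\epsilon_0>0$ such that the following statements hold for every $\epsilon\in\Cset$ with $0<|\epsilon|<\epsilon_0$.
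\begin{enumerate}
\item[\rm(i)] If $\G$ is not solvable, in particular if $\fg$ is not solvable, then \eqref{eqn:gen} is not meromorphically integrable on $U$.
\item[\rm(ii)] The system \eqref{eqn:gen} has at most $n-1-\srk\bar\fg$ functionally independent meromorphic first integrals on $U$.
\end{enumerate}
\end{thm}

We return to \eqref{eqn:aa}. Joining $\gamma$ to the origin by an arc does not change \eqref{eqn:I}, so we take $\gamma$ to be based at $0$. Our assumptions are as follows.
\begin{enumerate}
\item[\bf(B1)] We have $\omega^\ast\in\Rset^m\setminus\{0\}$, and $\omega,h,g$ are holomorphic near $\mathscr O\times\{\epsilon=0\}$, where
\[
\mathscr O=\{(I^\ast,\omega^\ast\tau+\theta_0)\mid\tau\in\Rset\cup\gamma\}
\subset\Cset^\ell\times(\Cset/2\pi\Zset)^m.
\]
\item[\bf(B2)] The $m\times m$ matrix $\D\I(\theta)$ has a nonzero eigenvalue for some $\theta$ near $\theta_0$.
\end{enumerate}

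\begin{thm}
\label{thm:crit}
Assume {\rm(B1)}, {\rm(B2)} and one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $m=2$;
\item[\rm(b)] $\I$ is entire, or its components are algebraic functions of $\e^{i\theta_1},\dots,\e^{i\theta_m}$;
\item[\rm(c)] a nonzero constant multiple of $\I$ extends to a real-analytic map $\Tset^m\to\Rset^m$;
\item[\rm(d)] an analytic continuation of $\I$ has a zero at which $\D\I$ has $s\ge1$ distinct nonzero eigenvalues.
\end{enumerate}
Then for any domain $U\supset\mathscr O$ there is $\epsilon_0>0$ such that \eqref{eqn:aa} is not meromorphically integrable on $U$ for any $\epsilon$ with $0<|\epsilon|<\epsilon_0$. For these $\epsilon$, the number of functionally independent meromorphic first integrals on $U$ is at most $\ell-1$ in case {\rm(a)} and at most $\ell+m-1-2s$ in case {\rm(d)}.
\end{thm}

\begin{rmk}\
\begin{enumerate}
\item[(i)] Vector fields and integrals that are meromorphic in $\epsilon$ can be specialized to all but countably many small values of $\epsilon$. So the conclusion of Theorem~\ref{thm:crit} implies that of Theorem~\ref{thm:Y}.
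\item[(ii)] If (A1) holds and $h(I^\ast,\theta;0)$ is rational in the $\e^{i\theta_j}$, then (b) is automatic, by the residue theorem.
\item[(iii)] Suppose that \eqref{eqn:aa} is Hamiltonian. If (d) holds with $s=m-1$, then no meromorphic first integral is independent of the Hamiltonian, when the latter is meromorphic on $U$. If $\D\omega(I^\ast)$ is positive definite and (c) holds, then $\D\I$ is diagonalizable at real points, so (B2) just says that $\I$ is not constant.
\end{enumerate}
\end{rmk}

\section{Near-Identity Maps and Proof of Theorem~\ref{thm:main}}

Let $P_s=\{x\in\Cset^n\mid\max_j|x_j|<s\}$. We write $\|u\|_s$ for the supremum over $P_s$ of the moduli of the components of $u$, and $|\Phi|_s=\|\Phi-\id\|_s$ for a map $\Phi$.

\subsection{A finite test for the derived series}
The following is a variant of the bound $2n$ for the derived length \cite{MR14,MP14}. It is proved in Appendix~A.

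\begin{lem}
\label{lem:stab}
Let $\fh$ be a Lie algebra of formal vector fields in $n$ variables over a field of characteristic zero. Then $\rank\fh^{(k)}$, taken over the fraction field of the power series ring, is the same for all $k\ge2n$.
\end{lem}

Fix integers $L\ge2n$ and $r\ge1$, and let $N=r2^L$. Define brackets $\delta_k$ of $2^k$ vector fields by $\delta_0(Z)=Z$ and $\delta_{k+1}(Z,Z')=[\delta_k(Z),\delta_k(Z')]$. Split an $N$-tuple $Z=(Z_1,\dots,Z_N)$ into $r$ blocks $Z^1,\dots,Z^r$ of length $2^L$, and put
\[
W(Z)=\delta_L(Z^1)\wedge\dots\wedge\delta_L(Z^r).
\]
The values of $\delta_L$ on $\fh$ span $\fh^{(L)}$. Hence Lemma~\ref{lem:stab} gives
\begin{equation}
\srk\fh\ge r\iff W(Z)\ne0\text{ for some }Z\in\fh^N.
\label{eqn:test}
\end{equation}
Since $W$ is multilinear, the $Z_j$ may be taken from any set that spans $\fh$.

\begin{lem}
\label{lem:null}
There are constants $C,\kappa\geq1$ and finitely many $N$-tuples $w^i=(w^i_1,\dots,w^i_N)$ of Lie monomials of degree at least $2$ in $N$ variables with the following property. If $Z_1,\dots,Z_N$ are holomorphic vector fields with $\|Z_j\|_3\le1$, and $1\le s<s+\sigma\le2$, then
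\[
\|W(Z)\|_s^\kappa\le C\sigma^{-C}\max_i\|W(w^i(Z))\|_{s+\sigma}.
\]
\end{lem}

\begin{proof}
Let $\mathcal R$ be the polynomial ring over $\Qset$ whose indeterminates stand for the components of the $Z_j$ and all their partial derivatives. Let $\mathcal J$ be the ideal generated by the components of $W(w(Z))$ and all their derivatives, where $w$ runs over all $N$-tuples of Lie monomials of degree at least $2$.

We claim that each component of $W(Z)$ lies in the radical of $\mathcal J$. Otherwise some prime ideal $\mathfrak p\supset\mathcal J$ omits it. Use the classes of the indeterminates as the derivatives at $0$ of formal vector fields $Z_j$ over the fraction field of $\mathcal R/\mathfrak p$. These fields satisfy $W(Z)\ne0$, and $W(w(Z))=0$ for all $w$. If $\fh$ is the Lie algebra they generate, then \eqref{eqn:test} gives $\srk\fh\ge r>\srk\fh^{(1)}$, which is absurd.

Thus a fixed power of each component of $W(Z)$ is a finite combination of generators of $\mathcal J$, with coefficients in $\mathcal R$. By Cauchy's estimates, the coefficients are uniformly bounded on $P_2$, and the generators involved are bounded on $P_s$ by $C\sigma^{-C}\max_i\|W(w^i(Z))\|_{s+\sigma}$.
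\end{proof}

\subsection{Interpolation of iterates}
For a map $\Phi$ close to the identity, let $\Delta u=u\circ\Phi-u$. Following \cite{GV18,GV24}, for an integer $d\ge1$ we define
\[
\Phi^{[t]}=\sum_{j=0}^d\binom tj\Delta^j\id,\qquad
\log_d\Phi=\frac{\partial}{\partial t}\Phi^{[t]}\Big|_{t=0}
=\sum_{j=1}^d\frac{(-1)^{j-1}}{j}\Delta^j\id.
\]

\begin{lem}
\label{lem:int}
Let $|\Phi|_s\le\rho$, $R\ge1$ and $4dR\rho\le\sigma<s$. Then on $P_{s-\sigma}$ the map $\Phi^{[t]}$ equals the iterate $\Phi^t$ for $t=0,1,\dots,d$, and
\[
|\Phi^{[t]}|_{s-\sigma}\le2|t|\rho\quad(|t|\le R),\qquad\|\log_d\Phi\|_{s-\sigma}\le2\rho.
\]
\end{lem}

\begin{proof}
The first assertion is the binomial formula for $(1+\Delta)^t$. Since $\rho\le\sigma/2d$, Cauchy's estimate gives $\|\Delta u\|_{s'-\sigma/d}\le(2d\rho/\sigma)\|u\|_{s'}$ for $s'\le s$. Hence $\|\Delta^j\id\|_{s-\sigma}\le\rho(2d\rho/\sigma)^{j-1}$ for $1\le j\le d$. It remains to use $|\binom tj|\le|t|R^{j-1}$ and sum a geometric series.
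\end{proof}

\begin{lem}
\label{lem:one}
Let $\psi$ be holomorphic with $|\psi|\le1$ on the disc $|t|\le R$, where $R\ge2d\geq2$. If $|\psi(t)|\le\eta$ for $t=0,1,\dots,d$, then all Taylor coefficients of $\psi$ at $0$ have modulus at most $4^d\eta+(4d/R)^d$.
\end{lem}

\begin{proof}
It suffices to prove this bound for $|\psi(t)|$ on $|t|\le1$. There, the Lagrange polynomial of $\psi$ for the nodes $0,\dots,d$ is bounded by
\[
\eta\sum_{j=0}^d\frac{(d+1)!}{j!(d-j)!}\le4^d\eta.
\]
With $\Pi(t)=\prod_{j=0}^d(t-j)$, the remainder is
\[
\frac1{2\pi i}\int_{|z|=R}\frac{\Pi(t)\psi(z)}{\Pi(z)(z-t)}\,\d z.
\]
Its modulus is at most $(d+1)!\,(2/R)^d\le(4d/R)^d$.
\end{proof}

We also need the standard estimate for $[\Phi,\Psi]=(\Phi\circ\Psi)^{-1}\circ\Psi\circ\Phi$ (cf.\ \cite{G93}). There is a constant $C$ such that, if $|\Phi|_s,|\Psi|_s\le\sigma/C$, then the commutator is defined on $P_{s-\sigma}$ and
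\begin{equation}
|[\Phi,\Psi]|_{s-\sigma}\le C\sigma^{-1}|\Phi|_s|\Psi|_s.
\label{eqn:comm}
\end{equation}
Indeed, for $\Phi=\id+u$ and $\Psi=\id+v$ we have
\[
\Psi\circ\Phi-\Phi\circ\Psi=(v\circ\Phi-v)-(u\circ\Psi-u),
\]
and $(\Phi\circ\Psi)^{-1}$ exists and is $2$-Lipschitz on $P_{s-\sigma/2}$ by the contraction principle. The commutator depends holomorphically on parameters. If $u=t^kX+O(t^{k+1})$ and $v=t^lY+O(t^{l+1})$ with $k,l\geq1$, then the same identity shows that it equals $\id+t^{k+l}[X,Y]+O(t^{k+l+1})$.

\subsection{The key proposition}
For a holomorphic family $\Phi_\epsilon$ with $\Phi_0=\id$ we have $\Delta^j\id=O(\epsilon^j)$. So $\log_d\Phi_\epsilon$ agrees modulo $\epsilon^{d+1}$ with the formal logarithm $\log\Phi_\epsilon$, which is a power series in $\epsilon$ whose coefficients are vector fields.

By an \emph{integrable structure} we mean meromorphic $f_1,\dots,f_q$ and $F_1,\dots,F_{n-q}$ satisfying (i) and (ii) of Definition~\ref{dfn:B}. Here $f_1$ is not prescribed and $q=0$ is allowed. A map preserves the structure if it preserves each $f_j$ and each $F_k$.

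\begin{prop}
\label{prop:key}
Let $\Phi_{1,\epsilon},\dots,\Phi_{N,\epsilon}$ be holomorphic in $(x,\epsilon)$ for $x\in P_5$ and small $|\epsilon|$, with $\Phi_{j,0}=\id$. Suppose that
\[
W(\log\Phi_{1,\epsilon},\dots,\log\Phi_{N,\epsilon})\ne0
\]
as a formal series. Then, for every sufficiently small $\epsilon\ne0$, the maps $\Phi_{j,\epsilon}:P_4\to P_5$ preserve no common integrable structure on $P_5$, and they have at most $n-r$ functionally independent common meromorphic invariants on $P_5$.
\end{prop}

\begin{proof}
Let $\nu$ be the order in $\epsilon$ of the series in the statement. Fix an integer $A>\max(2\nu,8\kappa)$, with $\kappa$ as in Lemma~\ref{lem:null}. Put $\rho=|\epsilon|^{1/2}$ and
\[
\rho_k=\rho^{(3/2)^k},\quad R_k=\rho_k^{-1/2},\quad d_k=A^{k+2},\quad
s_k=3+2^{-k},\quad s_k'=2-2^{-k}.
\]
For given constants $C,c>0$, the inequality $C^{k+1}\rho_k^c<1$ holds for all $k\ge0$ once $|\epsilon|$ is small. The finitely many smallness conditions in Step~1 are of this kind, so they hold uniformly in $k$.

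\smallskip\noindent
\emph{Step 1.} We show that for each $k\ge0$ there is an $N$-tuple $\Phi=(\Phi_1,\dots,\Phi_N)$ of compositions of the $\Phi_{j,\epsilon}^{\pm1}$, defined on $P_{s_k}$, such that
\begin{equation}
|\Phi_j|_{s_k}\le\rho_k,\qquad\|W(\log_{d_k}\Phi)\|_{s'_k}\ge\rho^{d_k/A}.
\label{eqn:ind}
\end{equation}
For $k=0$ we take the given maps. Then $|\Phi_j|_4=O(|\epsilon|)$. Since $d_0\ge\nu$, we also have $\|W(\log_{d_0}\Phi)\|_1\ge c|\epsilon|^\nu\ge\rho^A$ for some $c>0$ and all small $\epsilon$.

Suppose that \eqref{eqn:ind} holds for $k$, and let $Z=\log_{d_k}\Phi$. Apply Lemma~\ref{lem:int} with $d=d_k$, $R=R_k$ and $\sigma=2^{-k-2}$ to obtain maps $\Phi_j^{[t]}=\id+tZ_j+O(t^2)$. Substitute them into the monomials $w^i_j$ of Lemma~\ref{lem:null}, reading each bracket as a commutator, and call the resulting maps $\Psi^i_j(t)$. Each monomial has degree at least $2$. So a bounded number of applications of \eqref{eqn:comm} gives
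\begin{equation}
|\Psi^i_j(t)|_{s_{k+1}}\le C2^k|t|^2\rho_k^2\le C2^k\rho_k\qquad(|t|\le R_k),
\label{eqn:Psi}
\end{equation}
where $C$ is independent of $k$ and $\epsilon$. For $t=0,\dots,d_k$ these maps are compositions of the $\Phi_j^{\pm1}$, and
\[
|\Psi^i_j(t)|_{s_{k+1}}\le C2^kd_k^2\rho_k^2\le\rho_{k+1}.
\]
We claim that one of these tuples $\Psi^i(t)$ also satisfies the second inequality in \eqref{eqn:ind} for $k+1$.

By \eqref{eqn:Psi} and Lemma~\ref{lem:int} with $R=1$, the fields $\log_{d_{k+1}}\Psi^i_j(t)$ are defined on $P_3$ and bounded there by $C2^{k+1}\rho_k$. Hence
\[
\psi^i(t)=W\bigl(\log_{d_{k+1}}\Psi^i(t)\bigr)
\]
is holomorphic for $|t|\le R_k$, and $\|\psi^i(t)\|_2\le1$. If $w^i_j$ has degree $p$, then both $\Psi^i_j(t)-\id$ and $\log_{d_{k+1}}\Psi^i_j(t)$ are equal to $t^pw^i_j(Z)+O(t^{p+1})$. By multilinearity, $W(w^i(Z))$ is therefore one of the Taylor coefficients of $\psi^i$ at $t=0$.

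If the claim fails, then $\|\psi^i(t)\|_{s'_{k+1}}<\rho^{d_k}$ for all $i$ and all $t=0,\dots,d_k$. Lemma~\ref{lem:one} yields
\[
\|W(w^i(Z))\|_{s'_{k+1}}\le(4\rho)^{d_k}+(4d_k\rho_k^{1/2})^{d_k}\le2\rho^{d_k/4}.
\]
By \eqref{eqn:ind} and Lemma~\ref{lem:null} with $\sigma=2^{-k-1}$, we get
\[
\rho^{d_k/8}\le\rho^{\kappa d_k/A}\le\|W(Z)\|_{s'_k}^\kappa\le C^{k+1}\rho^{d_k/4}
\]
with a new constant $C$. This is impossible for small $|\epsilon|$, since $\rho^{d_k}\le\rho_k$. The induction is complete.

\smallskip\noindent
\emph{Step 2.} Now fix $\epsilon\ne0$ for which Step~1 applies. From here on, constants may depend on $\epsilon$ and on the invariants, but not on $k$.

Suppose that the $\Phi_{j,\epsilon}$ preserve an integrable structure. On a small open set $V\subset P_1$ there are holomorphic coordinates $y=(y',y'')$ with $y'=(F_1,\dots,F_{n-q})$ and $f_l=\partial/\partial y''_l$. Let $V'\Subset V$ be a nonempty open set. Take the tuple $\Phi$ of \eqref{eqn:ind} with $k$ large, and let $Z=\log_{d_k}\Phi$. For $|t|\le R_k$ the maps $\Phi_j^{[t]}$ are within $2\rho_k^{1/2}$ of the identity. Hence
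\[
u_j(t,y)=y\circ\Phi_j^{[t]}-y
\]
is defined on $V'$, and it is bounded there by $1$ together with its first $y$-derivatives. For $t=0,\dots,d_k$ the map $\Phi_j^{[t]}=\Phi_j^t$ preserves the structure, so the $y'$-components of $u_j$ and the derivatives $\partial u_j/\partial y''$ vanish. Moreover, $\partial_tu_j(0,y)$ is the field $Z_j$ in the coordinates $y$. By Lemma~\ref{lem:one} with $\eta=0$, the $y'$-components of $Z_j$ and the derivatives $\partial Z_j/\partial y''$ are bounded on $V'$ by
\[
\eta_k:=\rho_k^{d_k/4}\ge(4d_k/R_k)^{d_k}.
\]
Every term of $[Z_i,Z_j]$ contains one of these factors. By Cauchy's estimates, $W(Z)=O(\eta_k)$ on a fixed nonempty open set $V''\Subset V'$.

Suppose instead that there are $n-r+1$ independent invariants, and take them as $y'$. As before, the $y'$-components of the $Z_j$ are $O(\eta_k)$, and so are those of the iterated brackets in $W(Z)$. Only $r-1$ coordinates remain. Hence again $W(Z)=O(\eta_k)$ on some $V''$.

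In both cases $\|W(Z)\|_{5/2}\le1$ for large $k$. Hadamard's three-circle theorem, applied along finite chains of balls, gives $\|W(Z)\|_2=O(\eta_k^\alpha)$ with $\alpha>0$ independent of $k$. Together with \eqref{eqn:ind}, this gives
\[
\rho^{d_k/A}=O\bigl(\rho^{\alpha(3/2)^kd_k/4}\bigr)\qquad(k\to\infty),
\]
which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Near $x_0$ choose coordinates $(y,z)\in\Cset^{n-1}\times\Cset$, holomorphic in $\epsilon$, in which $f=\partial/\partial z$. Every $\varphi\in\G$ preserves $f$, so it induces a near-identity family $\bar\varphi$ of maps of $y$.

Flow maps preserve meromorphic first integrals of $f$ and meromorphic vector fields commuting with $f$. The first integrals, and the components of the vector fields, do not depend on $z$. Hence, if \eqref{eqn:gen} is integrable on $U$ for some small $\epsilon$, then $F_1,\dots,F_{n-q}$ and the projections of $f_2,\dots,f_q$ form an integrable structure in the $y$-space that is preserved by the $\bar\varphi$. For finitely many given elements of $\G$, all this holds on a fixed polydisc and for $\epsilon$ in a fixed disc. After a dilation we may take the polydisc to be $P_5$. So it suffices to find a tuple $\bar\varphi_1,\dots,\bar\varphi_N$ to which Proposition~\ref{prop:key} applies in dimension $n-1$.

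For (ii), let $r=\srk\bar\fg$; the case $r=0$ is trivial. By \eqref{eqn:test} there are $\varphi_j\in\G$ whose leading coefficients $X_j$ satisfy $W(\bar X_1,\dots,\bar X_N)\ne0$. This is the leading coefficient of $W(\log\bar\varphi_1,\dots,\log\bar\varphi_N)$, as required.

For (i), take $r=1$, and suppose that $\delta_L$ vanishes on all tuples from $\log\bar\G$, where $\bar\G=\{\bar\varphi\mid\varphi\in\G\}$. Work modulo $\epsilon^k$, and let $\mathfrak l$ be the span of $\log\bar\G$. By the Baker--Campbell--Hausdorff formula, $\log[\Phi^t,\Psi^t]$ is a polynomial in $t\in\Zset$ whose $t^2$-coefficient is $[\log\Phi,\log\Psi]$. Thus $\mathfrak l$ is a Lie algebra, and $\mathfrak l^{(L)}=0$. The same formula shows that the logarithms of the $j$th derived subgroup of $\bar\G$ lie in $\mathfrak l^{(j)}$. Since $k$ is arbitrary, $\bar\G$ is solvable. The kernel of $\G\to\bar\G$ consists of maps $(y,z)\mapsto(y,z+c(y,\epsilon))$ and is commutative. So $\G$ is solvable, contrary to the hypothesis. \qed

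\section{Proof of Theorem~\ref{thm:crit}}

Let $\fh$ be a Lie algebra of germs commuting with a nonvanishing field $f^0$. By \eqref{eqn:test}, $\srk\bar\fh\ge r$ if and only if $f^0\wedge W(Z)\ne0$ for some tuple $Z$ of Lie monomials in given generators of $\fh$. Therefore $\srk\fh$ and $\srk\bar\fh$ have the following properties, which we use freely.
\begin{itemize}
\item They are unchanged by analytic continuation, by coordinate changes, and by multiplying the generators or $f^0$ by nonzero constants.
\item They do not increase on passing to a subalgebra, or to locally uniform limits of the generators and of $f^0$, as long as the limit of $f^0$ is nonvanishing.
\end{itemize}
Moreover, $\srk$ does not increase when an algebra is pushed forward by a submersion. Finally, $\fh$ is solvable if $\bar\fh$ is, because the kernel of $\fh\to\bar\fh$ is commutative.

For \eqref{eqn:aa} we take $x_0=(I^\ast,\theta_0)$, and shrink $U$ so that the vector field is holomorphic near $U\times\{0\}$. The unperturbed flow $\varphi_0^\tau(I,\theta)=(I,\theta+\omega(I)\tau)$ is single-valued, so $\varphi^\gamma_\epsilon\in\G$. Variation of constants gives
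\begin{equation}
\varphi^\gamma_\epsilon=\id+\epsilon X_\gamma+O(\epsilon^2),\qquad
X_\gamma=\int_\gamma(\varphi_0^\tau)^\ast(h\cdot\partial_I+g\cdot\partial_\theta)\big|_{\epsilon=0}\,\d\tau.
\label{eqn:X}
\end{equation}
The $I$-component of $X_\gamma$ is $\int_\gamma h(I,\omega(I)\tau+\theta;0)\,\d\tau$. By Cauchy's theorem, $\A$ and $\I$ are invariant under small translations in the direction $\omega^\ast$.

\begin{lem}
\label{lem:model}
Assume {\rm(B1)}, and let $\omega(I^\ast+J)=\omega^\ast+B(J)+O(|J|^{p+1})$, where $B$ is a homogeneous polynomial map of degree $p\ge1$. Let $\fm$ be the Lie algebra generated by the germs
\[
X=\A(\theta)\cdot\partial_J,\qquad Y=B(J)\cdot\partial_\theta
\]
at $(0,\theta_0)$, and let $\bar\fm$ be its image on the local orbit space of $\omega^\ast\cdot\partial_\theta$. Then $\srk\bar\fg\ge\srk\bar\fm$.
\end{lem}

\begin{proof}
By Dirichlet's approximation theorem there is a sequence of real numbers $T\to\infty$ along which $T\omega^\ast\to0$ in $\Tset^m$. Fix an integer $k\ge0$. For large $T$ the point $\varphi_0^{kT}(x_0)$ is so close to $x_0$ that its orbit can be continued along $\gamma$ in $U$. Hence $(\varphi_\epsilon^{kT})^{-1}\circ\varphi_\epsilon^\gamma\circ\varphi_\epsilon^{kT}\in\G$, and $(\varphi_0^{kT})^\ast X_\gamma\in\fg$.

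Put $I=I^\ast+\lambda J$ with $\lambda=T^{-1/p}$. Uniformly near $(J,\theta)=(0,\theta_0)$ we have
\[
\lambda X_\gamma\to X,\qquad\varphi_0^{kT}\to\exp(kY),\qquad f^0\to\omega^\ast\cdot\partial_\theta.
\]
Let $X_t=\exp(tY)^\ast X$, and let $\fh$ be generated by $X_0,X_1,X_2,\dots$. It follows that $\srk\bar\fg\ge\srk\bar\fh$.

Since $\exp(tY)(J,\theta)=(J,\theta+tB(J))$ and $B(0)=0$, each Taylor coefficient of $X_t$ at $(0,\theta_0)$ is a polynomial in $t$. So a multilinear differential expression in $X_{t_1},X_{t_2},\dots$ that vanishes for all nonnegative integers $t_i$ vanishes for all complex $t_i$. By differentiation it also vanishes on the fields $\ad_Y^jX$, $j\ge0$. These fields generate an algebra containing $\fm^{(1)}$. Applying this to the expressions $(\omega^\ast\cdot\partial_\theta)\wedge W$, we obtain $\srk\bar\fh\ge\srk\bar\fm$.
\end{proof}

\begin{lem}
\label{lem:planar}
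Let $p\ge1$, and let $a(\phi)$ be a nonconstant holomorphic germ. The Lie algebra $\fh$ generated by the planar fields $X=a(\phi)\partial_J$ and $Y=J^p\partial_\phi$ satisfies $\srk\fh=2$.
\end{lem}

\begin{proof}
Both fields are Hamiltonian for the bracket $\{F,G\}=F_JG_\phi-F_\phi G_J$, and each $\fh^{(k)}$ is spanned by fields with Hamiltonians of the form $w(\phi)J^j$. Everywhere parallel Hamiltonian fields commute. So it suffices to show that $\fh$ is not solvable.

Suppose that it is, and let $\fa$ be the last nonzero term of its derived series. The set of Hamiltonians of elements of $\fa$ is stable under $X$ and $Y$, and the Poisson bracket of any two of them is constant. Take a nonconstant one of the form $wJ^j$. Applying $Y$ if $j=0$, and then a power of $X$, we may assume that it is $G=wJ$ with $w\not\equiv0$. The bracket of $XG=aw$ and $YG=w'J^{p+1}$ is $-(p+1)(aw)'w'J^p$. Hence $w$ or $aw$ is constant.

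If $w$ is constant, then $\{a,Ya\}=-pa'^2J^{p-1}$ is constant, so $p=1$ and $a''=0$. If $aw$ is constant, we use that
\[
\{G,YG\}=(ww''-(p+1)w'^2)J^{p+1}
\]
must vanish, which means $(w^{-p})''=0$. In both cases $(a^p)'=c$ is a nonzero constant. Then $z=J/a$ satisfies $Xz=1$ and $Yz=-(c/p)z^{p+1}$. But the algebra generated by $\partial_z$ and $z^{p+1}\partial_z$ contains $\partial_z,z\partial_z,z^2\partial_z$, which span $\mathfrak{sl}_2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:crit}$]
We use Lemma~\ref{lem:model} with $p=1$ and $B=\D\omega(I^\ast)$. By Theorem~\ref{thm:main}, it is enough to show that $\srk\bar\fm\ge2$ in case (a), that $\fm$ is not solvable in cases (b) and (c), and that $\srk\bar\fm\ge2s$ in case (d). The map $v=BJ$ pushes $\fm$ forward to the algebra $\fm'$ generated by
\[
X=\I(\theta)\cdot\partial_v,\qquad Y=v\cdot\partial_\theta,\qquad v\in V:=B\Cset^\ell.
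\]
For $V$-valued functions $w,\tilde w$ of $\theta$, a direct computation gives
\begin{equation}
[[w\cdot\partial_v,Y],\tilde w\cdot\partial_v]=\langle w,\tilde w\rangle\cdot\partial_v,\qquad
\langle w,\tilde w\rangle:=\D w\,\tilde w+\D\tilde w\,w.
\label{eqn:sym}
\end{equation}
This is the symmetric product of geometric control theory \cite{LM97}.

\smallskip\noindent
\emph{Case} (a). Let $l\ne0$ be a linear form on $\Cset^2$ with $l(\omega^\ast)=0$. Then $l(\I(\theta))=a(l(\theta))$ for some function $a$, and $a'=\tr\D\I$. Since $\D\I\,\omega^\ast=0$, assumption (B2) says that $a'\not\equiv0$. Push forward by $(v,\theta)\mapsto(l(v),l(\theta))$ and apply Lemma~\ref{lem:planar}.

\smallskip\noindent
\emph{Cases} (b) \emph{and} (c). In case (c) we first rescale $\I$ so that it is real on $\Tset^m$. Let $S_0$ be the algebra over $\Rset$ generated by $\I$ under the symmetric product, and let $S_{k+1}$ be the real span of $\langle S_k,S_k\rangle$. Then $S_{k+1}\subset S_k$, and \eqref{eqn:sym} shows that $w\cdot\partial_v\in\fm'^{(k)}$ for $w\in S_k$.

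Suppose that $\fm'$ is solvable, so that $S_k=0$ for large $k$. By (B2) there is a largest $k$ for which some $w\in S_k$ has a Jacobian matrix that is not identically nilpotent. For small $z$ define $w_z$ by
\[
w_z(\theta+zw(\theta))=w(\theta).
\]
Then $\partial_zw_z=-\frac12\langle w_z,w_z\rangle$. By induction, all Taylor coefficients of $w_z$ of positive order in $z$ lie in $S_{k+1}$. Their Jacobian matrices are nilpotent, so $\dv w_z=\dv w$. On the other hand, $\D w_z(\theta+zw(\theta))=\D w(\theta)(1+z\D w(\theta))^{-1}$. Taking traces, we find
\begin{equation}
(\dv w)(\theta+zw(\theta))=\sum_{j=1}^m\frac{\lambda_j}{1+z\lambda_j},
\label{eqn:line}
\end{equation}
where the $\lambda_j$ are the eigenvalues of $\D w(\theta)$. For generic $\theta$ the right-hand side is a rational function of $z$ that has a pole.

The components of $w$ are real polynomials in the components of $\I$ and their derivatives. If $\I$ is entire, then so is the left-hand side of \eqref{eqn:line}, a contradiction. If $\I$ is algebraic in the $\e^{i\theta_j}$, then so is $\dv w$. For generic $\theta$ the right-hand side of \eqref{eqn:line} then satisfies a nontrivial polynomial equation whose coefficients are linear combinations of exponentials $\e^{cz}$. Distinct exponentials are linearly independent over $\Cset(z)$, so the right-hand side is constant, again a contradiction.

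In case (c), \eqref{eqn:line} extends to all real $\theta$ and $z$. Let $z\to\infty$ along a sequence for which $zw(\theta)\to0$ in $\Tset^m$. We obtain $\dv w\equiv0$, which contradicts \eqref{eqn:line}.

\smallskip\noindent
\emph{Case} (d). Let $\theta^\ast$ be the zero and let $E=\D\I(\theta^\ast)$. Put $\theta=\theta^\ast+\mu\xi$ and $v=\mu\eta$, and let $\mu\to0$. The generators tend to $E\xi\cdot\partial_\eta$ and $\eta\cdot\partial_\xi$. Let $l_1,\dots,l_s$ be left eigenvectors of $E$ for distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_s$. They annihilate $\omega^\ast$, because $E\omega^\ast=0$, and they are independent on $E\Cset^m\subset V$. Pushing forward by $\xi_j=l_j(\xi)$ and $\eta_j=l_j(\eta)$, we obtain the fields $\sum_j\lambda_j\xi_j\partial_{\eta_j}$ and $\sum_j\eta_j\partial_{\xi_j}$ on $\Cset^{2s}$.

By \eqref{eqn:sym}, the algebra they generate contains $\sum_j\lambda_j^k\xi_j\partial_{\eta_j}$ for all $k\ge1$, and hence each $\xi_j\partial_{\eta_j}$. Taking brackets with the second generator, we get a copy of $\mathfrak{sl}_2$ acting on each plane $(\xi_j,\eta_j)$. The sum of these copies equals its own derived algebra and has rank $2s$.
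\end{proof}

\section{Time-Periodic Perturbations of Single-Degree-of-Freedom Hamiltonian Systems}

We turn to the system
\begin{equation}
\dot x=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\D H(x)+\epsilon u(x,\theta_2),\qquad\dot\theta_2=\nu>0.
\label{eqn:plane}
\end{equation}
Here $H$ and $u$ are real-analytic for $x$ in a planar domain and $\theta_2\in\Tset^1$. We assume the following.
\begin{enumerate}
\item[\bf(M1)] For $\epsilon=0$ there is an analytic family of periodic orbits $x^\alpha(t)$, parametrized by the energy $\alpha=H(x^\alpha)$, whose frequency $\Omega(\alpha)>0$ is not constant.
\item[\bf(M2)] For some $\alpha^\ast$, $\phi_0\in\Tset^1$ and closed loop $\gamma$ based at $0$, the map $\Xi(\alpha,\theta_1)=x^\alpha(\theta_1/\Omega(\alpha))$ extends holomorphically to a neighborhood of $\{\alpha^\ast\}\times\Omega(\alpha^\ast)(\Rset\cup\gamma)$ in $\Cset\times(\Cset/2\pi\Zset)$. Moreover, $H$ and $u$ are holomorphic near
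\[
\hat{\mathscr O}=\{(x^{\alpha^\ast}(\tau),\nu\tau+\phi_0)\mid\tau\in\Rset\cup\gamma\}.
\]
\end{enumerate}
For $\phi$ near $\phi_0$ let
\[
\hat\I(\phi)=\int_\gamma\D H(x^{\alpha^\ast}(\tau))\cdot u(x^{\alpha^\ast}(\tau),\nu\tau+\phi)\,\d\tau.
\]
If $\Omega(\alpha^\ast)/\nu$ is rational, let $T^\ast$ be a common period of the orbit and the forcing. The integral of the same function over $[0,T^\ast]$ is the subharmonic Melnikov function $M(\phi)$ \cite{GH83}. Theorem~3.1 of \cite{Y22} excludes integrability with meromorphic dependence on $\epsilon$ when the orbit is resonant, $\Omega'(\alpha^\ast)\ne0$ and $\hat\I(\phi_0)\ne0$.

\begin{thm}
\label{thm:plane}
Assume {\rm(M1)}, {\rm(M2)} and one of the following conditions:
\begin{enumerate}
\item[\rm(i)] $\hat\I$ is not constant;
\item[\rm(ii)] $\hat\I\not\equiv0$, the orbit is resonant, and $M$ is not constant.
\end{enumerate}
Then for any complex domain $U\supset\hat{\mathscr O}$ and every sufficiently small $\epsilon\ne0$, the system \eqref{eqn:plane} is not meromorphically integrable on $U$ and has no nonconstant meromorphic first integral there.
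\end{thm}

\begin{proof}
Since $H\circ\Xi=\alpha$, the Jacobian determinant of $\Xi$ is $\pm1/\Omega(\alpha)$. So we can pull back the system, its first integrals and its commutative vector fields by $\Xi$. This gives \eqref{eqn:aa} with $I=\alpha$, $\omega=(\Omega(I),\nu)$ and $h=\D H(\Xi)\cdot u(\Xi,\theta_2)$. By (M1),
\[
\Omega(\alpha^\ast+J)=\Omega(\alpha^\ast)+bJ^p+O(J^{p+1})
\]
for some $b\ne0$ and $p\ge1$. Put $\phi=\theta_2-\nu\theta_1/\Omega(\alpha^\ast)$, so that $\A(\theta)=\hat\I(\phi)$.

In case (i), $\bar\fm$ is generated by $\hat\I(\phi)\partial_J$ and a nonzero multiple of $J^p\partial_\phi$. Lemmas~\ref{lem:model} and~\ref{lem:planar} give $\srk\bar\fg=2$, and Theorem~\ref{thm:main} with $n=3$ gives both conclusions.

In case (ii) we may assume that $\hat\I=c$ is a nonzero constant. Set $I=\alpha^\ast+\mu J$ and $\epsilon=\mu^{p+1}$. The system becomes
\[
\dot J=\mu^ph(\alpha^\ast,\theta)+O(\mu^{p+1}),\qquad
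\dot\theta=\omega^\ast+\mu^p(bJ^p,0)+O(\mu^{p+1}).
\]
We consider it for $|J|<1$ and $\theta$ in a small neighborhood of the compact set $\{\omega^\ast\tau+(0,\phi_0)\mid\tau\in\Rset\cup\gamma\}$. For small $\mu\ne0$ this domain is mapped into $U$ by a local biholomorphism. Regard $\mu$ as the parameter. Then both $\gamma$ and $[0,T^\ast]$ define elements of $\G$, and $\bar\fg$ contains
\[
X=c\,\partial_J,\qquad Y=M(\phi)\partial_J+b'J^p\partial_\phi,\qquad b'\ne0.
\]
The field $\ad_X^pY$ is a nonzero multiple of $\partial_\phi$, so $\bar\fg$ also contains $M'(\phi)\partial_J$. Put $J=\tilde J/\lambda$ and let $\lambda\to0$. Suitable multiples of $M'\partial_J$ and $Y$ tend to $M'\partial_{\tilde J}$ and $\tilde J^p\partial_\phi$. As $M$ is periodic and not constant, $M'$ is not constant. Lemma~\ref{lem:planar} gives $\srk\bar\fg=2$, and Theorem~\ref{thm:main} applies for all small $\mu\ne0$.
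\end{proof}

\begin{rmk}
For a resonant orbit with $\hat\I\not\equiv0$, as in \cite{Y22}, the only case not covered is that in which $\hat\I$ and $M$ are both constant. The conclusion can then fail; see Section~7.2.
\end{rmk}

\section{Periodically Forced Duffing Oscillator}

Consider
\begin{equation}
\dot x_1=x_2,\qquad\dot x_2=-ax_1-x_1^3+\epsilon(\beta\cos\theta_2-\delta x_2),\qquad\dot\theta_2=\nu,
\label{eqn:duf}
\end{equation}
with $a\in\{-1,0,1\}$, $\beta,\nu>0$ and $\delta\ge0$. On each unperturbed periodic orbit, $x_1$ is a rescaled Jacobi function $\mathrm{cn}$ or $\mathrm{dn}$; see Section~4 of \cite{Y22} for the formulas. So (M2) holds for every loop that avoids the poles. The period tends to infinity at the homoclinic orbits and to zero at large amplitude, so (M1) holds for every family.

The poles of $x_1$ are simple, with residues $\pm i\sqrt2$. Let $\gamma$ wind once around one pole $\tau^\ast$ and around no other. Integration by parts gives
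\[
\hat\I(\phi)=\mp2\sqrt2\,\pi\nu\beta\sin(\nu\tau^\ast+\phi)-\delta\int_\gamma x_2(\tau)^2\,\d\tau.
\]
The last term does not depend on $\phi$, so Theorem~\ref{thm:plane}(i) applies.

\begin{prop}
Take any unperturbed periodic orbit $x^{\alpha^\ast}$, resonant or not, any phase $\phi_0$, and a loop $\gamma$ as above. For any domain $U\supset\hat{\mathscr O}$ and every sufficiently small $\epsilon\ne0$, the system \eqref{eqn:duf} is not meromorphically integrable on $U$, and all its meromorphic first integrals on $U$ are constant.
\end{prop}

This strengthens the three propositions in Section~4 of \cite{Y22}.

\section{Additional Examples}

\subsection{Second-order coupled oscillators}
The system
\begin{equation}
\dot I_j=\epsilon\biggl(-\delta I_j+\Omega_j+\beta\sum_{k=1}^\ell
\frac{\sin(\theta_k-\theta_j)}{1-\kappa\cos(\theta_k-\theta_j)}\biggr),\quad
\dot\theta_j=I_j,\quad j=1,\dots,\ell,
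\label{eqn:kur}
\end{equation}
with constants $\delta,\Omega_j$, $\beta>0$ and $0<\kappa<1$, was studied in Section~5.1 of \cite{Y22}. Its integrals $\I$ are constant, so Theorem~\ref{thm:crit} says nothing. However, Theorem~\ref{thm:main} applies if two loops are used.

Let $\ell\ge3$ and $I_1^\ast\notin\{I_2^\ast,I_3^\ast\}$; this includes the resonance treated in \cite{Y22}. For generic $\theta_0$, the coupling terms of different pairs $\{j,k\}$ have no common pole along the unperturbed orbit. Fix such a $\theta_0$. For $k=2,3$, let $\gamma_k$ be a loop based at $0$ that winds once around one pole of the pair $\{1,k\}$ and around no other pole.

\begin{prop}
Let $U$ be a domain containing $(I^\ast,I^\ast\tau+\theta_0)$ for all $\tau\in\gamma_2\cup\gamma_3$. Then, for every sufficiently small $\epsilon\ne0$, the system \eqref{eqn:kur} is not meromorphically integrable on $U$.
\end{prop}

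\begin{proof}
By \eqref{eqn:X} and the residue theorem, the $I$-component of $X_{\gamma_k}$ is
\[
\frac{2\pi i\beta}{\kappa(I_k-I_1)}(\partial_{I_1}-\partial_{I_k}).
\]
Push forward by $x=I_1-I_2$ and $y=I_1-I_3$. Up to constant factors we obtain $x^{-1}(2\partial_x+\partial_y)$ and $y^{-1}(\partial_x+2\partial_y)$. Continue these rational fields analytically, put $x=\lambda\xi$, and let $\lambda\to0$ near $(\xi,y)=(1,1)$. Suitable multiples tend to $\xi^{-1}\partial_\xi$ and $y^{-1}\partial_\xi$. On the invariant line $y=1$, the limits generate all the fields $\xi^{-j}\partial_\xi$ with $j\ge0$. Since
\[
[\xi^{-j}\partial_\xi,\xi^{-k}\partial_\xi]=(j-k)\xi^{-j-k-1}\partial_\xi,
\]
this algebra is not solvable. Hence $\fg$ is not solvable.
\end{proof}

\subsection{A nonzero integral is not enough}
For $0<\kappa<1$, the pendulum-type system
\[
\dot I=\frac{\epsilon\sin\theta}{1-\kappa\cos\theta},\qquad\dot\theta=I
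\]
satisfies (A1) and (A2) for each $I^\ast\ne0$. Indeed, $\I=2\pi i/\kappa I^\ast$ for a loop around one pole. Nevertheless, for every $\epsilon\ne0$ it has the entire first integral
\[
F=(1-\kappa\cos\theta)\exp(-\kappa I^2/2\epsilon).
\]
So the dependence on $\epsilon$ cannot simply be deleted from Theorem~\ref{thm:Y}. Adding the equation $\dot\theta_2=\nu$ and the commutative field $\partial_{\theta_2}$ gives an integrable system of the form \eqref{eqn:plane} on an annulus, with $\hat\I$ a nonzero constant and $M$ constant.

\subsection{A nilpotent Jacobian matrix is not enough}
Let $E$ be any real nilpotent $k\times k$ matrix and let $c\in\Rset^k$. Put $\chi(t)=\sqrt3/(2\pi(2-\cos t))$. Let $\gamma$ be a simple loop in $|\mathrm{Re}\,t|<1$ that meets $\Rset$ only at $0$ and encloses the pole on the positive imaginary axis, so that $\int_\gamma\chi\,\d t=1$.

Let $\mathcal F$ be the free associative algebra on two letters $\mathsf x,\mathsf y$, modulo the ideal generated by the words of length $2k+3$. Let $\mathcal F_+$ be the span of the nonempty words. Consider
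\begin{equation}
\dot v=\epsilon\chi(\psi)(c+Ey),\quad
\dot Q=\epsilon(\mathsf y+\chi(\psi)\mathsf x)Q,\quad
\dot y=v,\quad\dot\psi=1.
\label{eqn:nil}
\end{equation}
The actions are $v\in\Cset^k$ and $Q\in1+\mathcal F_+$, and the angles are $y$ and $\psi$. We work on the domain $U$ where $|v|,|y|,|Q-1|<1$ and $\psi$ lies in a thin neighborhood of $(\Rset/2\pi\Zset)\cup\gamma$. The orbit $v=y=0$, $Q=1$ satisfies (A1) and (B1), and $\I=(c+Ey,0)$. So (A2) holds if $c\ne0$, and condition (b) of Theorem~\ref{thm:crit} holds as well.

\begin{prop}
\label{prop:nil}
For every $\epsilon\ne0$, the system \eqref{eqn:nil} has $\dim U-1$ functionally independent holomorphic first integrals on $U$. In particular, it is integrable.
\end{prop}

\begin{proof}
Define linear maps by $\mathsf X(v,y,s)=(sc+Ey,0,0)$ and $\mathsf Y(v,y,s)=(0,v,0)$. We have $\mathsf X^2=\mathsf Y^2=(\mathsf{YX})^{k+1}=0$. Hence $\mathsf x\mapsto\mathsf X$, $\mathsf y\mapsto\mathsf Y/\epsilon$ defines a representation $\varpi$ of $\mathcal F$. The vector $\varpi(Q)^{-1}(v,y,1)$ is constant along solutions, which gives $2k$ first integrals.

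Let $Q_0(\psi)$ solve the equation for $Q$ with $Q_0(0)=1$. Continuation along the real circle and along $\gamma$ multiplies $Q_0$ on the right by elements $M_1$ and $M_2$. Modulo $\mathcal F_+^2$,
\[
M_1-1\equiv\epsilon\Bigl(2\pi\mathsf y+\mathsf x\int_0^{2\pi}\chi\,\d t\Bigr),\qquad M_2-1\equiv\epsilon\mathsf x.
\]
So the words of length less than $2k+3$ in $M_1-1$ and $M_2-1$ form a basis of $\mathcal F$. Their integer combinations with constant term $1$ form a group $\Lambda$ containing $M_1$ and $M_2$. The quantity $S=Q_0(\psi)^{-1}Q$ is constant along solutions and is well defined up to left multiplication by $\Lambda$. Its values lie in $\Lambda K$, for a bounded open neighborhood $K$ of $1$ in $1+\mathcal F_+$.

Let $z=(z_j)$ be the coordinates in this basis, with the coordinate of each word of length $i$ multiplied by $\eta^i$. Right multiplication by $S-1$ raises the length of words. So for small $\eta>0$ its Euclidean operator norm is at most $1/4$, for all $S\in K$. Since $z(\lambda)$ is real for $\lambda\in\Lambda$, the series
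\[
\Theta(S)=\sum_{\lambda\in\Lambda}z(\lambda S-1)\exp\Bigl(-R\sum_jz_j(\lambda S-1)^2\Bigr),\qquad R>0,
\]
has terms of Gaussian decay and converges uniformly on $K$. It defines a holomorphic map on $\Lambda K$ that is invariant under $\Lambda$. As $R\to\infty$, its derivative at $S=1$ tends to that of the term $\lambda=1$, which is injective. For large $R$ we therefore get $\dim\mathcal F_+$ single-valued first integrals that are independent as functions of $Q$. They do not involve $(v,y)$, so they are independent of the first $2k$.
\end{proof}

\subsection{The side condition in Theorem~\ref{thm:crit}}
Take $k=1$, $E=0$ and $c=1$ in \eqref{eqn:nil}, and add an action $w$ and an angle $x$, with $|x|<1$, obeying
\[
\dot w=\frac{\epsilon\chi(\psi)x}{1+y},\qquad\dot x=w.
\]
Now $m=3$. In the angles $(y,x,\psi)$ we have $\I=(1,x/(1+y),0)$, so (B2) holds with the eigenvalue $1/(1+y)$. However, $(1+y)w-xv$ is a first integral. The field $(1+y)\partial_x+v\partial_w$ commutes with the system, and it annihilates this integral and those of Proposition~\ref{prop:nil}. Hence the system is integrable for every $\epsilon\ne0$. For $m\ge3$, assumptions (B1) and (B2) alone are thus not sufficient.

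\appendix
\section{Proof of Lemma~\ref{lem:stab}}

We adapt the method of \cite{MR14,MP14}. Let $K$ be the fraction field of the power series ring, and let $r_k=\dim_KK\fh^{(k)}$. We claim that
\[
r_0=\dots=r_j>r_{j+1}=r_0-s\quad\text{implies}\quad j\le s.
\]
This says that the first drop in rank, if it has size $s$, occurs after at most $s+1\le2s$ steps. The claim can be applied again to $\fh^{(j+1)}$, and so on. The sizes of the drops add up to at most $n$, so the lemma follows.

To prove the claim, let $\fa=\fh^{(j)}$ and $E=K\fh^{(j+1)}$. Then $K\fa=K\fh$ and $[\fh,E]\subset E$, so $\fh$ acts by brackets on $K\fh/E$. Choose $A_1,\dots,A_s\in\fa$ whose classes form a $K$-basis of this quotient. Let $K_0\subset K$ be the field of functions annihilated by $\fa$, or equivalently by $\fh$. Let $V$ be the $K_0$-span of the classes of the $A_i$.

If $X\in\fh$ and $X\equiv\sum_iu_iA_i$ modulo $E$, then $[Z,X]\equiv\sum_iZ(u_i)A_i$ for all $Z\in\fa$. Hence
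\begin{equation}
[\fa,X]\subset E\quad\Longrightarrow\quad\text{the class of $X$ lies in $V$.}
\label{eqn:app}
\end{equation}
In particular, $V$ contains the classes of all elements of the ideal $\fa$. So $\fh$ acts $K_0$-linearly on the $s$-dimensional space $V$, and $\fa$ acts as zero. The image of $\fh$ is thus solvable. By Lie's theorem it is triangular over the algebraic closure of $K_0$, so $\fh^{(s)}$ acts as zero on $V$.

Every $X\in\fh^{(s)}$ therefore satisfies $[\fa,X]\subset E$, and its class lies in $V$ by \eqref{eqn:app}. Using once more that $\fh^{(s)}$ annihilates $V$, we get $\fh^{(s+1)}\subset E$. Hence $r_{s+1}<r_0$, that is, $j\le s$. \qed

\end{document}
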